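# Sharp $L^q$–$L^r$ estimates for viscous flow around a moving Lipschitz obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linearized Navier–Stokes flow outside a Lipschitz obstacle in $\mathbb R^3$ whose translational and angular velocities are bounded and measurable in time. For $1\le q\le r\le\infty$, the scale-invariant $L^q$–$L^r$ estimate holds for all such obstacles if and only if $r\ge 3/2$. The corresponding gradient estimate holds if and only if $r\le3$. This removes the restriction $3/2-\varepsilon<q<3+\varepsilon$ from a theorem of Takahashi and Watanabe. We also show that no bounded motion improves the large-time rates, which disproves a conjecture of Hishida.

## 1. Introduction

Let $\mathcal O\subset\mathbb R^3$ be the closure of a bounded Lipschitz domain, with $\Omega=\mathbb R^3\setminus\mathcal O$ connected. A *motion* is a pair of measurable functions $\eta,\omega:\mathbb R\to\mathbb R^3$ with $|\eta|+|\omega|\le m<\infty$. Put
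$$\mathcal D(t)u=(\eta(t)+\omega(t)\times x)\cdot\nabla u-\omega(t)\times u .$$
Let $T(t,s)$ be the solution operator of
$$\partial_tu-\Delta u-\mathcal D(t)u+\nabla\pi=0,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=0,\quad u(s)=f. \tag{1.1}$$

Fields on $\Omega$ are extended by zero, and *solenoidal* means divergence free in $\mathbb R^3$. For $q<\infty$, $L^q_\sigma$ is the closure of $C^\infty_{c,\sigma}(\Omega)$ in $L^q$. For $1<q<\infty$ this is the space of all solenoidal fields in $L^q(\Omega)$ [Ga, Thm. III.2.3], and we define $L^\infty_\sigma$ by that description. Throughout,
$$\tau=t-s>0,\qquad \gamma=\gamma(q,r)=\tfrac32\big(\tfrac1q-\tfrac1r\big),\qquad \mu=\min\{\gamma+\tfrac12,\tfrac3{2q}\}.$$

### Previous results

For constant motions, Takahashi and Watanabe [TaW, Thm. 1.1] proved boundedness on $L^q_\sigma$ and $L^q$–$L^r$ estimates when $|1/q-1/2|<1/6+\varepsilon$. This is the range in which the Helmholtz projection is available. The obstacle at rest had been treated in [ToW, W].

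For $C^{1,1}$ boundaries and bounded Hölder continuous motions, Hishida [H2, H3] proved decay estimates with $1<q<\infty$ for the evolution operator of [HR]. Weighted versions are in [As]. For a smooth obstacle at rest, boundedness on $L^\infty_\sigma$ is known [AG, BH], and so is the optimality of the restriction $r\le3$ in the gradient estimate [MS]. Hishida conjectured that this restriction can be relaxed when $\eta\neq0$; see [H1, §5] and [TaW, Remark 1.3].

Geng and Shen [GS] obtained the Stokes semigroup on $L^\infty_\sigma$ in exterior $C^1$ domains, leaving its uniform boundedness open. Recently Shen [Sh2] proved the Stokes resolvent estimate in $L^q_\sigma$ for the sharp range $3/2-\varepsilon<q\le\infty$ in *bounded* three-dimensional Lipschitz domains.

### New results

**Theorem 1.** There is $p=p(\Omega)\in(3,4)$, with conjugate exponent $p'<3/2$, such that the following holds for every motion, all $1\le q\le r\le\infty$ and all $f\in L^q_\sigma$, with $C=C(\Omega,m,q,r)$.

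(a) If $r\ge p'$, or if $r>1$ and $\tau\ge1$, then
$$\|T(t,s)f\|_r\le C\tau^{-\gamma}\|f\|_q. \tag{1.2}$$

(b) If $r\le p$, then
$$\|\nabla T(t,s)f\|_r\le C\tau^{-\gamma-1/2}\|f\|_q\qquad(\tau\le1), \tag{1.3}$$
$$\|\nabla T(t,s)f\|_r\le C\tau^{-\mu}\|f\|_q\qquad(\tau\ge1). \tag{1.4}$$

In particular, $T$ is a uniformly bounded evolution family on $L^q_\sigma$ for $p'\le q\le\infty$. It is strongly continuous for $p'<q<\infty$.

**Theorem 2.**

(a) For every $\Omega$, every motion and all $1\le q\le r\le\infty$, there is $c>0$ such that, for large $\tau$,
$$\|T(t,s)\|_{L^q_\sigma\to L^r}\ge c\tau^{-\gamma},\qquad \|\nabla T(t,s)\|_{L^q_\sigma\to L^r}\ge c\tau^{-\mu}.$$

(b) For each $r<3/2$ there is an $\Omega$ in which (1.2) fails on $0<\tau\le1$, for every $q\in[1,r]$ and every motion.

(c) For each $r>3$ there is an $\Omega$ in which (1.3) fails for $q=2$ and every motion.

Since $\mu=\gamma+\frac12$ exactly when $r\le3$, we obtain a complete classification.

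**Corollary.** Fix a motion and $1\le q\le r\le\infty$. Estimate (1.2) holds for all $\tau>0$ in every exterior Lipschitz domain if and only if $r\ge3/2$. The inequality in (1.3) holds for all $\tau>0$ in every such domain if and only if $r\le3$.

Theorem 1 includes the endpoint bounds $\|Tf\|_\infty\le C\|f\|_\infty$ and $\|\nabla Tf\|_1\le C\tau^{-1/2}\|f\|_1$ for all times. These lie outside the range of [H2, H3] even for smooth obstacles. The first also answers the boundedness question of [GS] for connected obstacles in $\mathbb R^3$.

Theorem 2(a) disproves Hishida's conjecture, for smooth obstacles too. The arXiv version of [TaW, Thm. 1.1] states (1.3) without an upper bound on $r$, and Theorem 2(c) shows that one is needed. We use no result of [TaW].

The main new tool is an $L^1$ bound for the boundary layer of the Stokes resolvent (Proposition 3.2). The cut-off construction follows [GHH1, HR]. The large-time argument combines Hishida's use of duality and energy [H2] with a form of Fourier splitting [Sc].

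**Notation.** We write $(f,g)=\int f\cdot g$, $\langle f\rangle_B$ for the average over $B$, $B_R=B(0,R)$, and $d(x)=\operatorname{dist}(x,\mathcal O)$. Let $H=L^2_\sigma$ and $V=H\cap H^1_0(\Omega)$. The space $C^\infty_{c,\sigma}(\Omega)$ is dense in $V$ [Ga, §III.4]. Let $A$ be the Stokes operator on $H$. Let $P$ and $P_0$ be the orthogonal projections of $L^2(\mathbb R^3)$ onto $H$ and onto all solenoidal fields, respectively.

## 2. The $L^2$ theory and a cut-off

### 2.1. The whole space

Define $Q=Q(t,s)\in SO(3)$ and $\xi=\xi(t,s)$ by
$$(\partial_tQ)x=Q(\omega\times x),\quad \partial_t\xi=Q\eta,\quad Q(s,s)=I,\quad \xi(s,s)=0.$$
Then $|\xi|\le m\tau$. The substitution $u(t,x)=Q^\top v(t,Qx+\xi)$ turns $\partial_t-\Delta-\mathcal D$ into the heat operator. Hence the whole-space propagator
$$U(t,s)f(x)=Q^\top(e^{\tau\Delta}f)(Qx+\xi)$$
satisfies the $L^q$–$L^r$ estimates of the heat semigroup. Both $U$ and $\mathcal D$ preserve solenoidal fields. Moreover, $\mathcal D$ is formally skew-symmetric and commutes with curl.

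### 2.2. Weak solutions

Let $I=(s,t_1)$ be bounded, $f\in H$ and $F\in L^1(I;L^2)$. A *weak solution* is a weakly continuous $u\in L^\infty(I;H)\cap L^2(I;V)$ such that
$$(u(t),\varphi)=(f,\varphi)+\int_s^t\big[(\mathcal Du+F,\varphi)-(\nabla u,\nabla\varphi)\big]d\sigma\qquad(\varphi\in C^\infty_{c,\sigma}(\Omega)).$$

**Lemma 2.1.** Suppose $F=0$, $\mathcal O\subset B_R$ and $\operatorname{supp}f\subset\overline B_R$. For $1<a<\infty$ and a.e. $t$,
$$\big\||x|\nabla u(t)\big\|_a\le C\Big(\|u(t)\|_{W^{1,a}}+\int_s^t\|\nabla u\|_a\,d\sigma\Big),\qquad C=C(a,R,m,|I|).$$

*Proof.* Let $w=\operatorname{curl}u$, and take $\zeta\in C_c^\infty(B_{2R})$ equal to $1$ near $\overline B_R$. The field $z=(1-\zeta)w\in L^2(I\times\mathbb R^3)$ has zero initial value and solves
$$(\partial_t-\Delta-\mathcal D)z=2\sum_j\partial_j(\partial_j\zeta\,w)+\big((\eta+\omega\times x)\cdot\nabla\zeta-\Delta\zeta\big)w .$$
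By §2.1 and the Gaussian representation,
$$|w(t,x)|\le Ce^{-|x|}\int_s^t\|w\|_{L^1(B_{2R})}\,d\sigma\qquad\text{for }|x|\ge2R+m|I|+1.$$
Apply the inequality $\|\nabla v\|_a\le C(\|\operatorname{div}v\|_a+\|\operatorname{curl}v\|_a)$ on $\mathbb R^3$ to $v=\min(|x|,k)u$ and let $k\to\infty$. This gives $\||x|\nabla u\|_a\le C(\||x|w\|_a+\|u\|_a)$, and the lemma follows. ∎

**Lemma 2.2.** The weak solution exists, is unique, and has the form
$$u(t)=T(t,s)f+\int_s^tT(t,\sigma)PF(\sigma)\,d\sigma, \tag{2.1}$$
where $T$ is a strongly continuous evolution family of contractions on $H$. If $F=0$, then $\frac d{dt}\|u\|_2^2=-2\|\nabla u\|_2^2$. Moreover, $T(t,s)^*=\widetilde T(-s,-t)$, where $\widetilde T$ belongs to the motion $(-\eta(-t),-\omega(-t))$.

*Proof.* Galerkin's method with basis functions in $C^\infty_{c,\sigma}(\Omega)$ gives existence, because $(\mathcal D\varphi,\varphi)=0$.

If $F=0$ and $f$ has bounded support, Lemma 2.1 gives $\mathcal Du\in L^2(I;L^2)$. Thus $\partial_tu\in L^2(I;V')$ and $(\mathcal Du,u)=0$. Continuity in $H$ and the energy identity follow. Taking $f=0$ proves uniqueness, and hence the evolution law. The product rule for a forward and a backward solution of this kind gives the adjoint formula. These statements extend to $f\in H$ by density.

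The right side of (2.1) is a weak solution by Fubini's theorem. Applying (2.1) to $u\equiv f\in C^\infty_{c,\sigma}(\Omega)$ gives $\|T(t,s)f-f\|_2\le C_f\tau$, which yields joint strong continuity. ∎

By uniqueness, for a constant motion $T(t,0)$ is the semigroup of [TaW]. All constants below depend on the motion only through $m$. So every estimate for $T$ also applies to $T^*$, and we may translate time freely.

### 2.3. The cut-off

Fix $R$ with $\mathcal O\subset B_{R-2}$, and $\chi\in C_c^\infty(B_R)$ equal to $1$ near $\overline B_{R-1}$. Let $\mathbb B$ be Bogovskii's operator on $S=B_R\setminus\overline B_{R-1}$. It solves $\operatorname{div}\mathbb Bg=g$ when $\int g=0$, and it preserves $C_c^\infty(S)$.

For $1<a<\infty$ and $k\geq0$, $\mathbb B$ is bounded from $W_0^{k,a}$ to $W_0^{k+1,a}$ and from $(W^{1,a'})^*$ to $L^a$; see [Ga, §III.3] and [GHH2]. Its kernel is $O(|x-y|^{-2})$, so it is also bounded on $L^a$ for $1\le a\le\infty$.

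For solenoidal $v$ on $\mathbb R^3$ set
$$\mathcal Cv=(1-\chi)v+\mathbb B(\nabla\chi\cdot v),\qquad E(t)v=(\Delta+\mathcal D(t))\mathcal Cv-\mathcal C(\Delta+\mathcal D(t))v .$$
Then $\mathcal Cv$ is solenoidal, vanishes on $B_{R-1}$ and equals $v$ outside $B_R$. For smooth $v$, the field $Ev$ is solenoidal and supported in $S$. Furthermore,
$$\|v-\mathcal Cv\|_a\le C\|v\|_{L^a(B_R)}\ \ (1\le a\le\infty),\qquad \|Ev\|_a\le C\|v\|_{W^{1,a}(B_R)}\ \ (1<a<\infty). \tag{2.2}$$
The negative-norm bound is used here for the term $\mathbb B(\nabla\chi\cdot\Delta v)$.

For solenoidal $f\in L^2(\mathbb R^3)$, the field $\mathcal CUf$ is a weak solution with $F=-EUf$. Therefore
$$T(t,s)\mathcal Cf=\mathcal CU(t,s)f+\int_s^tT(t,\sigma)E(\sigma)U(\sigma,s)f\,d\sigma. \tag{2.3}$$

## 3. The Stokes resolvent

Put $\mathcal G_\lambda=\lambda(\lambda+A)^{-1}P$ and $\delta=|\lambda|^{-1/2}$. This operator is symmetric for the bilinear pairing $(\cdot,\cdot)$.

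We use the following known result. There are $p\in(3,4)$, $\vartheta\in(\pi/2,\pi)$ and $\lambda_0\ge1$ such that, for $p'\le a\le p$, the projection $P$ is bounded on $L^a$ and
$$\|\mathcal G_\lambda g\|_a+\delta\|\nabla\mathcal G_\lambda g\|_a\le C\|g\|_a\qquad(|\arg\lambda|\le\vartheta,\ |\lambda|\ge\lambda_0,\ g\in L^2\cap L^a). \tag{3.1}$$
See [ToW, Thm. 1.1 and Prop. 2.3] and, for the gradient, [W, p. 300]. This is the exponent $p$ of Theorem 1. From now on $\lambda$ lies in the indicated set, with $\lambda_0$ enlarged when necessary.

The Gagliardo–Nirenberg inequality gives $\|\mathcal G_\lambda g\|_\infty\le C\delta^{-3/p}\|g\|_p$. It follows that
$$\|\mathcal G_\lambda g\|_{p'}+\delta\|\nabla\mathcal G_\lambda g\|_{p'}\le C\delta^{-3/p}\|g\|_1. \tag{3.2}$$
Indeed, the first term is bounded by duality. For the second, the resolvent identity gives $\mathcal G_\lambda=\sum_{k\ge0}2^{-k-1}\mathcal G_{2^k\lambda}\mathcal G_{2^{k+1}\lambda}$. The gradient of the $k$th summand has $L^1\to L^{p'}$ norm at most $C\delta^{-1-3/p}2^{-k(1-3/p)/2}$.

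### 3.1. Local estimates

Suppose $(\lambda-\Delta)Z$ is a gradient in $B(x,\ell)$. Then $w=\operatorname{curl}Z$ solves $(\lambda-\Delta)w=0$ there, and
$$|\nabla\operatorname{curl}Z(x)|\le C\ell^{-2}\langle|Z|\rangle_{B(x,\ell)}. \tag{3.3}$$
To see this, represent a cut-off of $w$ by the fundamental solution $\Phi_\lambda(y)=e^{-\sqrt\lambda|y|}/(4\pi|y|)$. Integrate by parts to remove all derivatives from $Z$, and use $|\nabla^k\Phi_\lambda(y)|\le C_k|y|^{-1-k}$.

Call $G\in V$ *null in a ball $B$* if $(\lambda-\Delta)G$ is a gradient in $B\cap\Omega$. We use two results of Shen [Sh1, §§5–6], both uniform in $\lambda$.

- In a bounded Lipschitz domain $D$ with connected boundary, every $H^1$ solution of the homogeneous Stokes resolvent system satisfies $\|G^*\|_{L^2(\partial D)}\le C\|G\|_{L^2(\partial D)}$. Here $G^*$ is the nontangential maximal function, and $C$ depends only on $\vartheta$ and the Lipschitz character of $D$.
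- If $G$ is null in $3B$ and $B$ is small, then $\langle|G|^3\rangle_B^{1/3}\le C\langle|G|^2\rangle_{2B}^{1/2}$.

By covering and the standard self-improvement of weak reverse Hölder inequalities, there is $\ell_0>0$ such that
$$\langle|G|^2\rangle_B^{1/2}\le C\langle|G|\rangle_{2B}\quad\text{if $G$ is null in $2B$ and $B$ has radius at most $\ell_0$.} \tag{3.4}$$

**Lemma 3.1.** There are $K_0,\ell_1>0$ such that, if $y\in\partial\Omega$, $\ell\le\ell_1$ and $G$ is null in $B(y,K_0\ell)$, then
$$\int_{B(y,\ell)\cap\{d<h\}}|G|\le C\frac h\ell\int_{B(y,K_0\ell)}|G|\qquad(h>0).$$

*Proof.* Take coordinates centred at $y$ in which $\Omega$ is locally $\{x_3>\psi(x')\}$, with $|\nabla\psi|\le M$. For $2\ell<\sigma<3\ell$ let
$$D_\sigma=\{|x'|<\sigma,\ \psi(x')<x_3<10(M+1)\sigma\}.$$
For $|x'|<\ell$, the function $G^\sharp(x')=\sup_{\psi(x')<x_3<\ell}|G(x',x_3)|$ is dominated by the nontangential maximal function in $D_\sigma$. Since $G=0$ on $\partial\Omega$, Shen's estimate gives
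$$\int_{|x'|<\ell}(G^\sharp)^2\le C\int_{\Omega\cap\partial D_\sigma}|G|^2 .$$
Average over $\sigma$ and use (3.4) to obtain $\|G^\sharp\|_{L^2(|x'|<\ell)}\le C\ell\langle|G|\rangle_{B(y,K_0\ell)}$. Since $d(x)\simeq x_3-\psi(x')$, the integral in the lemma is at most $Ch\int_{|x'|<\ell}G^\sharp$. The Cauchy–Schwarz inequality finishes the proof. ∎

### 3.2. The boundary layer is integrable

Set $\rho=\delta/(\delta+d)$.

**Proposition 3.2.** For $1\le q\le r\le p'$ and $g\in L^2\cap L^q$,
$$\|\rho\,\mathcal G_\lambda g\|_r+\delta\|\nabla\mathcal G_\lambda g\|_r\le C\delta^{-2\gamma}\|g\|_q .$$

*Proof.* By (3.1), (3.2) and the Riesz–Thorin theorem, it suffices to treat $q=r=1$. Splitting $g$ along a grid of cubes, we may assume $\operatorname{supp}g\subset B(x_0,\delta)$ and $\|g\|_1=1$. Put $G=\mathcal G_\lambda g$ and $\rho_0(x)=\delta/(\delta+|x-x_0|)$. Since $p>3$, (3.2) gives
$$\int\rho_0|G|\le\|\rho_0\|_p\|G\|_{p'}\le C,\qquad\int\frac\delta{1+d}|G|\le C\delta^{1-3/p}\le C. \tag{3.5}$$

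*The weighted term.* Let $\ell(x)=\kappa\min(|x-x_0|,1)$, where $4\kappa\le\ell_1$ and $(4K_0+2)\kappa<1$. Where $d+\delta\ge\ell(x)$, we have $\rho\le C\rho_0+C\delta/(1+d)$, so (3.5) applies. The rest of $\Omega$ is the union of the sets
$$E_j=\{x\in\Omega:\ d(x)+\delta<\ell(x),\ \ 2^j\delta\le\ell(x)<2^{j+1}\delta\},\qquad j\ge0.$$

Choose a maximal $2^j\delta$-separated subset $\{x_i\}$ of $E_j$. Its cardinality is bounded independently of $j$, $\delta$ and $x_0$. Indeed, if $2^{j+1}\delta\le\kappa$, then $E_j\subset B(x_0,2^{j+1}\delta/\kappa)$. Otherwise $2^j\delta>\kappa/2$, and $E_j$ lies in the fixed bounded set $\{d<\kappa\}$.

Let $y_i\in\partial\Omega$ be nearest to $x_i$. The balls $B^i=B(y_i,2^{j+2}\delta)$ cover $E_j$. By the choice of $\kappa$, the ball $K_0B^i$ misses $B(x_0,\delta)$, so $G$ is null there. Apply Lemma 3.1 with $h=2^k\delta$ for $0\le k\le j+2$, and then (3.2):
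$$\int_{B^i}\rho|G|\le C(1+j)2^{-j}\int_{K_0B^i}|G|\le C(1+j)2^{-j}(2^j\delta)^{3/p}\delta^{-3/p}.$$
This is summable in $j$ because $p>3$. Hence $\|\rho G\|_1\le C$.

*The gradient.* On $B(x_0,4\delta)$ use Hölder's inequality and (3.2). For $|x-x_0|\ge4\delta$ put $\sigma(x)=\frac18\min(\delta+d(x),|x-x_0|)$. Then $G$ is null in $B(x,4\sigma)$, and we claim that
$$\langle|\nabla G|\rangle_{B(x,\sigma)}\le C\sigma^{-1}\langle|G|\rangle_{B(x,4\sigma)}. \tag{3.6}$$

If $d(x)>\delta$, the larger ball lies in $\Omega$. Then (3.6) follows from $\Delta G=-\operatorname{curl}\operatorname{curl}G$, from (3.3), and from the interior gradient estimate for Poisson's equation.

If $d(x)\le\delta$, then $|\lambda|\sigma^2\le1$. Caccioppoli's inequality for the stationary Stokes system with force $-\lambda G$ (see [GM] or [Sh2, Lemma 2.2]) gives $\langle|\nabla G|^2\rangle_{B(x,\sigma)}\le C\sigma^{-2}\langle|G|^2\rangle_{B(x,2\sigma)}$. Now (3.4) gives (3.6).

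Since $\sigma$ is $\frac18$-Lipschitz, we can cover $\{|x-x_0|\ge4\delta\}$ by such balls $B(x,\sigma(x))$ whose fourfold enlargements have bounded overlap. Summing (3.6) yields
$$\delta\int_{|x-x_0|\ge4\delta}|\nabla G|\le C\int(\rho+\rho_0)|G|\le C.\qquad ∎$$

### 3.3. Solenoidal data

**Lemma 3.3.** Let $f\in H$ and let $\delta$ be small. There is a solenoidal field $f^\delta$ that vanishes on $\{d\le c\delta\}$, equals $f$ on $\{d\ge3\delta\}$, and satisfies $\|f^\delta\|_q\le C\|f\|_q$ for $1\le q\le\infty$.

*Proof.* Patching the axis directions of the Lipschitz charts gives a transversal field $X\in C_c^\infty(\mathbb R^3)$. It satisfies $B(y+hX(y),c_1h)\subset\mathcal O$ for $y\in\mathcal O$ and small $h>0$.

Take a smooth $\zeta$ with $\zeta=1$ on $\{d\le\delta\}$, $\operatorname{supp}\zeta\subset\{d<3\delta\}$ and $|\zeta|+\delta|\nabla\zeta|\le C$. For a small fixed $\kappa>0$, the map $\Theta(x)=x+\kappa\delta\zeta(x)X(x)$ satisfies $|D\Theta-I|\le\frac12$. It is therefore a diffeomorphism of $\mathbb R^3$.

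If $d(x)\le c\delta$ and $y\in\mathcal O$ is nearest to $x$, then $|\Theta(x)-\Theta(y)|\le\frac32c\delta$. So $\Theta(x)\in\mathcal O$ when $c$ is small. The Piola transform $f^\delta=(\det D\Theta)(D\Theta)^{-1}f\circ\Theta$ is solenoidal and has the required properties. ∎

**Proposition 3.4.** If $p\le q\le r\le\infty$ and $f\in H\cap L^q$ has bounded support, then $\|\mathcal G_\lambda f\|_r\le C\delta^{-2\gamma}\|f\|_q$.

*Proof.* For $g\in C_c^\infty(\Omega)$ put $G=\mathcal G_\lambda g$, $G_0=\lambda\Phi_\lambda*g$ and $Z=G-G_0$. Then $(\lambda-\Delta)Z$ is a gradient in all of $\Omega$, and so is $\lambda Z+\operatorname{curl}\operatorname{curl}Z$. The field $f^\delta$ is solenoidal with compact support in $\Omega$, so it annihilates this gradient. Thus
$$(\mathcal G_\lambda f,g)=(f,G)=(f-f^\delta,G)+(f^\delta,G_0)-\lambda^{-1}(f^\delta,\operatorname{curl}\operatorname{curl}Z).$$
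On the support of $f-f^\delta$ we have $\rho\ge\frac14$. On the support of $f^\delta$, (3.3) gives
$$\delta^2|\operatorname{curl}\operatorname{curl}Z(x)|\le C\langle\rho|Z|\rangle_{B(x,d(x)/2)}.$$
Averaging over $B(x,d(x)/2)$ is bounded on $L^\infty(\Omega)$ and, by Fubini's theorem, on $L^1(\Omega)$. Consequently
$$|(\mathcal G_\lambda f,g)|\le C\|f\|_q\big(\|\rho G\|_{q'}+\|G_0\|_{q'}\big)\le C\delta^{-2\gamma}\|f\|_q\|g\|_{r'}.$$
The last step uses Proposition 3.2 for the pair $(r',q')$, and Young's inequality. ∎

Now represent $e^{-tA}$ by the Dunford integral over the boundary of $\{|\arg\lambda|\le\vartheta,\ |\lambda|\ge\lambda_0/t\}$. For $0<t\le1$ and $f\in H\cap L^q$ of bounded support, we obtain
$$\|e^{-tA}f\|_r\le Ct^{-\gamma}\|f\|_q\quad\text{if }q=r\in[p',p],\ \text{ or }(q,r)=(1,p'),\ \text{ or }p\le q\le r\le\infty; \tag{3.7}$$
$$\|\nabla e^{-tA}f\|_r\le Ct^{-\gamma-1/2}\|f\|_q\quad\text{if }q=r\in[p',p],\ \text{ or }1\le q\le r\le p'. \tag{3.8}$$

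## 4. Short times

In this section $\tau\le1$. Put $\beta=3/(2p)=\gamma(1,p')<\frac12$.

For $f\in H$, the field $f_1=f-\mathcal Cf\in H$ is supported in $\overline B_R$. Let $u_1(t)=e^{-(t-s)A}f_1$ and define
$$W(t,s)f=u_1(t)+\mathcal CU(t,s)f,\qquad K(t,s)f=\mathcal D(t)u_1(t)+E(t)U(t,s)f.$$
Lemma 2.1 for the zero motion, together with (2.2), (3.7) and (3.8), gives
$$\|K(t,s)f\|_a\le C\tau^{-1/2}\|f\|_q\qquad(p'\le a\le p,\ \ a\le q\le\infty), \tag{4.1}$$
$$\|K(t,s)f\|_{p'}\le C\tau^{-1/2-\beta}\|f\|_q\qquad(1\le q\le p'). \tag{4.2}$$
The field $Kf$ is solenoidal and vanishes a.e. on $\mathcal O$, so it lies in $H$. Since $u_1$ is a weak solution with $F=-\mathcal Du_1$, (2.1) and (2.3) yield
$$T(t,s)f=W(t,s)f+\int_s^tT(t,\sigma)K(\sigma,s)f\,d\sigma. \tag{4.3}$$

**Proposition 4.1.** Let $\tau\le1$, $1\le q\le r\le\infty$, $g\in L^2\cap L^q$ and $f\in H\cap L^q$.

(i) If $q\le p$ and $r\ge p'$, then $\|T(t,s)Pg\|_r\le C\tau^{-\gamma}\|g\|_q$.

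(ii) If $q\ge p$, then (1.2) holds.

(iii) If $r\le p$ and $B$ is a fixed ball, then
$$\|\nabla T(t,s)f\|_{L^r(B)}\le C_B\tau^{-\gamma-1/2}\|f\|_q,\qquad\|\nabla T(t,s)f\|_{L^p(B)}\le C_B\tau^{-1/2}\|f\|_\infty .$$

*Proof.* Let $a\in[p',p]$. We have $\|Wf\|_a+\tau^{1/2}\|\nabla Wf\|_a\le C\|f\|_a$. By (4.1), the $n$-fold Volterra convolution of $K$ has norm at most $C^n\tau^{n/2-1}/\Gamma(n/2)$, both in $L^2$ and in $L^a$. Iterating (4.3) therefore gives a convergent series for $T$, and
$$\|T(t,s)f\|_a+\tau^{1/2}\|\nabla T(t,s)f\|_a\le C\|f\|_a\qquad(f\in H\cap L^a). \tag{4.4}$$

(i) Combine (4.4), the Gagliardo–Nirenberg inequality and the evolution law, passing through the exponents $2$ and $p$ if necessary. This gives the $L^a\to L^r$ estimate for $TP$ whenever $a\le r\le\infty$. By duality we get the $L^q\to L^a$ estimate for $1\le q\le a$. Choose $a\in[q,r]\cap[p',p]$ and compose the two.

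(ii) The term $Wf$ is controlled by (3.7) and (2.2). By (i) and (4.1), the $L^r$ norm of the integral in (4.3) is at most
$$C\|f\|_q\int_s^t(t-\sigma)^{-\beta}(\sigma-s)^{-1/2}d\sigma\le C\|f\|_q .$$

(iii) For $r\ge p'$, the first estimate follows from (i) and (4.4). For $r<p'$ use (4.3). The term $\nabla u_1$ is controlled by (3.8), and
$$\|\nabla\mathcal CUf\|_r\le C\|\nabla Uf\|_r+C\|Uf\|_{p'}\le C\tau^{-\gamma-1/2}\|f\|_q .$$
By (4.2) and (4.4), the gradient of the integral has $L^{p'}$ norm at most $C\tau^{-\beta}\|f\|_q$. This controls its $L^r(B)$ norm. The second estimate follows from (4.3) in the same way, using (3.8), (4.1) and (4.4) with exponent $p$. ∎

## 5. Proof of Theorem 1

Take $s=0$, so that $\tau=t$. For $g\in L^2$ write
$$u(\sigma)=T(\sigma,0)Pg,\qquad N(\sigma)=\|u(\sigma)\|_{L^{p'}(B_R)}.$$
For solenoidal $h\in L^2(\mathbb R^3)$ put $h_\sigma=U(t,\sigma)^*h$. Apply (2.3) to the reversed motion, pair with $Pg$, and use (2.2). This gives
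$$|(u(t),h)|\le|(g,\mathcal Ch_0)|+CN(t)\|h\|_{L^\infty(B_R)}+C\int_0^tN(\sigma)\|h_\sigma\|_{W^{1,\infty}(B_R)}\,d\sigma. \tag{5.1}$$

### Step 1: decay from $L^1$ to $L^2$

Let $\|g\|_1=1$, $y(t)=\|u(t)\|_2^2$ and $M(t)=1+\int_0^tN$. Proposition 4.1(i) gives $N(\sigma)\le C\sigma^{-\beta}$ for $\sigma\le1$, and $y(1)\le C$. By the energy identity, $y$ and $N$ are bounded on $[1,\infty)$, and $M(2)\le C$.

For $t\ge2$ take $h=e^{\theta\Delta}u(t)$ with $\theta=t/2$. Then $\|h_\sigma\|_{W^{1,\infty}}\le C\theta^{-3/4}y(t)^{1/2}$. Plancherel's theorem and (5.1) give
$$y\le(u,e^{\theta\Delta}u)+\theta\|\nabla u\|_2^2\le C\theta^{-3/4}My^{1/2}-\tfrac\theta2y'.$$
Hence $y+\theta y'\le C\theta^{-3/2}M^2$, that is, $(t^2y)'\le Ct^{-1/2}M^2$. Since $M$ is nondecreasing,
$$y(t)\le Ct^{-3/2}M(t)^2 .$$
Sobolev's inequality gives $N\le C\|\nabla u\|_2$. So the energy identity implies
$$M(2t)-M(t)\le Ct^{1/2}y(t)^{1/2}\le Ct^{-1/4}M(t).$$
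The product $\prod_k(1+C2^{-k/4})$ converges, so $M$ is bounded.

Thus $\|TPg\|_2\le C\tau^{-3/4}\|g\|_1$ for all $\tau>0$. Duality, composition and Hölder's inequality now give
$$\|T(t,s)Pg\|_r\le C\tau^{-\gamma}\|g\|_q\qquad(q\in\{1,2\},\ 2\le r\le\infty,\ \tau>0). \tag{5.2}$$

### Step 2: the velocity

Let $k_b(\sigma)=\sigma^{-3/4}$ for $\sigma\le1$, and $k_b(\sigma)=\sigma^{-b}$ for $\sigma>1$. For $t\ge\frac12$,
$$\int_0^tk_a(t-\sigma)k_b(\sigma)\,d\sigma\le Ct^{-\nu}\quad\text{if }0\le\nu\le\min(a,b)\text{ and }a+b-\nu>1. \tag{5.3}$$
Indeed, $k_a(t-\sigma)\le Ct^{-\nu}(1+\sigma)^{\nu-a}$ for $\sigma\le t/2$, and the other half of the integral is symmetric.

Let $2\le q\le r\le\infty$, and let $f\in L^2\cap L^q(\mathbb R^3)$ be solenoidal. By (5.2) and (2.2),
$$\|T(t,\sigma)E(\sigma)U(\sigma,0)f\|_r\le Ck_{\gamma(1,r)}(t-\sigma)\,k_{3/(2q)}(\sigma)\|f\|_q. \tag{5.4}$$
Apply (5.3) with $\nu=\gamma$; here $a+b-\nu=\frac32$. Then (2.3) gives $\|T\mathcal Cf\|_r\le Ct^{-\gamma}\|f\|_q$ for $t\ge\frac12$. Since $\|f-\mathcal Cf\|_1\le C\|f\|_q$, (5.2) gives the same bound for $TP(f-\mathcal Cf)$. Therefore
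$$\|T(t,0)Pf\|_r\le Ct^{-\gamma}\|f\|_q\qquad(t\ge\tfrac12). \tag{5.5}$$

If $q<\infty$, then (5.5) holds even when $f$ is not solenoidal, because $P=PP_0$ and $P_0$ is bounded on $L^q(\mathbb R^3)$. By duality, (1.2) holds for $\tau\ge\frac12$ when $1\le q\le r\le2$ and $r>1$. Composition through $L^2$ covers $q\le2\le r$ for $\tau\ge1$. With Proposition 4.1, this proves (a) for $f\in H\cap L^q$.

### Step 3: the gradient

Let $g=f\in H\cap L^q$ with $\|f\|_q=1$, and let $1\le q\le r\le p$. By (a),
$$N(\sigma)\le C\sigma^{-\beta}\ \ (\sigma\le1),\qquad N(\sigma)\le C\sigma^{-3/(2q)}\ \ (\sigma\ge1).$$

Put $R_1=R+m+1$. Take a matrix field $\Psi\in C_c^\infty(\{|x|>R_1\})$ with $\|\Psi\|_{r'}\le1$, and let $h=P_0\operatorname{div}\Psi$. Then $(\nabla u(t),\Psi)=-(u(t),h)$.

By the classical bounds for the Oseen kernel, the kernel of $\nabla^je^{\theta\Delta}P_0\operatorname{div}$ is $O((|x|+\sqrt\theta)^{-4-j})$. When $t-\sigma\le1$, the rigid map in $U(t,\sigma)^*$ keeps $B_R$ at distance at least $1$ from $\operatorname{supp}\Psi$. The inequalities of Hölder and Young therefore give
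$$\|h_\sigma\|_{W^{1,\infty}(B_R)}\le C(1+t-\sigma)^{-2+3/(2r)},\qquad\|h_0\|_{q'}\le Ct^{-\gamma-1/2}.$$
Insert these bounds in (5.1) and take the supremum over $\Psi$:
$$\|\nabla u(t)\|_{L^r(|x|>R_1)}\le Ct^{-\gamma-1/2}+CN(t)+C\int_0^t(1+t-\sigma)^{-2+3/(2r)}N(\sigma)\,d\sigma .$$

For $t\le1$ the right side is at most $Ct^{-\gamma-1/2}$. For $t\ge1$ apply (5.3) with $a=2-\frac3{2r}$, $b=\frac3{2q}$ and $\nu=\mu$. This is allowed because $\mu\le b$, $\mu\le\gamma+\frac12\le a$ and $a+b-\mu\ge\frac32$. We obtain the bound $Ct^{-\mu}$.

On $B_{R_1}$ use Proposition 4.1(iii). For $t\le1$ it applies directly. For $t\ge1$ it gives
$$\|\nabla u(t)\|_{L^r(B_{R_1})}\le C\|u(t-\tfrac12)\|_\infty\le Ct^{-3/(2q)}.$$
This proves (b) for $f\in H\cap L^q$.

### Step 4: general data

For $q<\infty$ the estimates extend to $L^q_\sigma$ by density. Strong continuity for $p'<q<\infty$ follows by interpolating continuity in $L^2$ with the bounds in $L^{p'}$ and $L^\infty$.

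For $f\in L^\infty_\sigma$ define
$$T(t,s)f=T(t,s)(f-\mathcal Cf)+\mathcal CU(t,s)f+\int_s^tT(t,\sigma)E(\sigma)U(\sigma,s)f\,d\sigma .$$
On the right, $T$ acts only on elements of $H$. By (2.3), this agrees with the previous definition on $H\cap L^\infty$. If $f_n\to f$ boundedly and a.e., then $Tf_n\to Tf$ in $L^\infty$ on bounded sets, by (5.2) and dominated convergence.

Every $f\in L^\infty_\sigma$ is such a limit of fields $f_n\in H$ with $\|f_n\|_\infty\le C\|f\|_\infty$: apply the dilates of $I-\mathcal C$ to $f$. Hence the $L^\infty$ bound, the evolution law and the equation in distributions pass to the limit. This is the unique extension with the stated continuity property. ∎

## 6. Proof of Theorem 2

### 6.1. Part (a)

We place the data where the obstacle will be at the final time. Take $s=0$ and $t$ large. Fix $\varphi\in C^\infty_{c,\sigma}(\mathbb R^3)$ with $(e^\Delta\varphi)(0)\ne0$, and put $f(y)=\varphi\big((y-\xi(t,0))/\sqrt t\big)$. Then
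$$U(t,0)f(x)=Q^\top(e^\Delta\varphi)(Qx/\sqrt t),$$
so $|U(t,0)f|\ge c_0$ on $B_{c_0\sqrt t}$ for some $c_0>0$. Also $\mathcal Cf\in C^\infty_{c,\sigma}(\Omega)$ and $\|\mathcal Cf\|_q\le Ct^{3/(2q)}$.

Let $u=T(t,0)\mathcal Cf$. By (2.2), (2.3) and (5.2),
$$\|u-\mathcal CU(t,0)f\|_4\le C\|f\|_\infty\int_0^tk_{9/8}(t-\sigma)k_0(\sigma)\,d\sigma\le C .$$
So there is $L_0$, independent of $t$, such that
$$\int_{B_L}|u|\ge cL^3-CL^{9/4}\ge\tfrac c2L^3\qquad(L_0\le L\le c_0\sqrt t).$$

Taking $L=c_0\sqrt t$ gives $\|u\|_r\ge ct^{3/(2r)}$ for every $r$. For $r<3$, Sobolev's inequality then gives $\|\nabla u\|_r\ge ct^{3/(2r)-1/2}$.

Taking $L=L_0$ and using Poincaré's inequality for fields vanishing on $\mathcal O$ gives $\|\nabla u\|_r\ge c$ for every $r$. Dividing these bounds by $\|\mathcal Cf\|_q$ proves (a). ∎

### 6.2. Reduction to a cone

Let $\Gamma=\{x_3>\psi(x')\}$, with $\psi$ Lipschitz and positively homogeneous of degree one. For large $L$, the set
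$$\mathcal O=\{|x'|\le1,\ -L\le x_3\le\psi(x')\}$$
is a Lipschitz obstacle whose exterior agrees with $\Gamma$ near $0$. Let $A_\Gamma$ be the Stokes operator on $L^2_\sigma(\Gamma)$.

The space $C^\infty_{c,\sigma}(\Gamma)$ is dense in the solenoidal fields of $L^2\cap L^q(\Gamma)$ for $1\le q<\infty$, and in those of $H^1_0(\Gamma)$. To see this, cut off at radius $n$ and correct with the dilated Bogovskii operator on $\Gamma\cap\{n<|x|<2n\}$. Then translate slightly in the direction $e_3$ and mollify.

**Lemma 6.1.** Let $j\in\{0,1\}$, $q<\infty$ and $\gamma+j/2<1$. Suppose that, for this obstacle and some motion,
$$\|\nabla^jT(t,0)f\|_r\le Ct^{-\gamma-j/2}\|f\|_q\qquad(0<t\le1,\ f\in C^\infty_{c,\sigma}(\Omega)).$$
Then $\nabla^j(1+A_\Gamma)^{-1}f\in L^r$ for every $f\in L^2_\sigma(\Gamma)\cap L^q$.

*Proof.* For $f\in C^\infty_{c,\sigma}(\Gamma)$ and small $\epsilon$, let
$$u_\epsilon(t,x)=\big(T(\epsilon^2t,0)f(\cdot/\epsilon)\big)(\epsilon x).$$
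The energy identity and the assumed estimate are invariant under this scaling. The rescaled velocities are $O(\epsilon)$, and the rescaled domains agree with $\Gamma$ on balls exhausting $\mathbb R^3$.

So on bounded time intervals, $u_\epsilon$ converges weakly in $L^2_tH^1_x$ to the unique weak Stokes solution $e^{-tA_\Gamma}f$. Integrating against $e^{-t}$ and using lower semicontinuity gives $\|\nabla^j(1+A_\Gamma)^{-1}f\|_r\le C\|f\|_q$. The density statement completes the proof. ∎

### 6.3. Part (b)

The obstruction is a slowly decaying Neumann harmonic function. The same mechanism underlies the failure of the Helmholtz decomposition [FMM] and Shen's counterexample for bounded domains and $q=r$ [Sh2].

*The cone.* In spherical coordinates let $\Sigma=\{\theta<\theta_*(\phi)\}\subset S^2$, where $\theta_*$ is smooth and $\epsilon\le\theta_*\le\pi/2$. Choose $\Sigma$ symmetric under $x_1\mapsto-x_1$, with $\theta_*=\pi/2$ for $|\phi|\le\pi/4$ and $\theta_*(\pm\pi/2)=\epsilon$. The cone $\Gamma$ over $\Sigma$ has the form required in §6.2.

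The odd function
$$\operatorname{sgn}(x_1)\min\{1,\ 2\log^+(\theta/\epsilon)/|\log\epsilon|\}$$
has Rayleigh quotient $O(1/|\log\epsilon|)$ on $\Sigma$. Write the first positive Neumann eigenvalue of $\Sigma$ as $\alpha(\alpha+1)$, with $\alpha>0$. Since $r<3/2$, we can fix $\epsilon$ so that $(2+\alpha)r\le3$.

Let $Y$ be a corresponding eigenfunction and $h=|x|^\alpha Y$. Then $h$ is harmonic and $\nabla h$ is tangent to $\partial\Gamma\setminus\{0\}$. By unique continuation, $\nabla h(x_*)\neq0$ at some point $x_*\in\partial\Gamma\setminus\{0\}$.

*A field with a slow tail.* Now let $d=\operatorname{dist}(\cdot,\Gamma^c)$. Choose a vector $e$ with $\nabla d(x_*)\times e=\nabla h(x_*)$, where $\nabla d$ is taken from inside $\Gamma$. Let $\zeta\ge0$ be a bump function concentrated near $x_*$, and put $u_0=\operatorname{curl}(\zeta d^2e)$.

This field is smooth on $\overline\Gamma$, has bounded support and vanishes on $\partial\Gamma$. So $u_0\in\operatorname{dom}A_\Gamma$. Green's formula gives
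$$\int_\Gamma\Delta u_0\cdot\nabla h=-2\int_{\partial\Gamma}\zeta\,(\nabla d\times e)\cdot\nabla h\ne0 .$$

Write $v=A_\Gamma u_0=-\Delta u_0+\nabla k$ in $\Gamma$, with $\nabla k\in L^2$. Then $(\nabla k,\nabla\varphi)=(\Delta u_0,\nabla\varphi)$ for all $\varphi\in H^1(\Gamma)$ of bounded support. For large $|x|$, separation of variables gives
$$k=\text{const}+c_0|x|^{-1}+\sum_{j\ge1}c_j|x|^{-1-\alpha_j}Y_j,$$
where the $Y_j$ are orthogonal Neumann eigenfunctions, $Y_1=Y$ and $\alpha_j\ge\alpha_1=\alpha$.

Let $\chi_1$ be a radial cut-off equal to $1$ on a large ball. Testing with $\chi_1$ gives $c_0=0$. Testing with $\chi_1h$ and subtracting $(\nabla h,\nabla(\chi_1k))=0$ gives
$$0\ne\int_\Gamma\nabla\chi_1\cdot(h\nabla k-k\nabla h).$$
By orthogonality, $c_1\neq0$. Projecting the radial derivative of $k$ onto $Y$ and using $(2+\alpha)r\le3$ shows that $v\notin L^r$.

On the other hand, the expansion and boundary regularity on dyadic annuli give $|v|\le C|x|^{-2-\alpha}$ at infinity. The layer $\{0<d\le L\}$ has volume $O(\varrho^2)$ inside $B_\varrho$. Hence $v\in L^1\cap L^2(\{d\le L\})$ for every $L$.

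*The counterexample.* The construction of Lemma 3.3 works in $\Gamma$ with $X=-e_3$ and $\delta=1$. Apply it to $v$, and convolve the result with a radial mollifier of small radius. We obtain a solenoidal field $z\in H^2(\mathbb R^3)$ supported at positive distance from $\Gamma^c$. Thus $z\in\operatorname{dom}A_\Gamma$ and $A_\Gamma z=-\Delta z$. Both $z$ and $\Delta z$ are integrable on every layer $\{d\le L\}$.

For large $L$, the field $v$ is harmonic on $\{d>L-1\}$. By the mean value property, $z=v$ and $\Delta z=0$ on $\{d>L\}$. Hence
$$f=(1+A_\Gamma)(z-u_0)=z-v-\Delta z-u_0$$
is supported in $\{d\le L\}$ and belongs to $L^2_\sigma(\Gamma)\cap L^1$.

But $(1+A_\Gamma)^{-1}f=v$ on $\{d>L\}$, so this field is not in $L^r$. Since $\gamma(q,r)<1$ for every $q\in[1,r]$, Lemma 6.1 proves (b). ∎

### 6.4. Part (c)

Interpolating with the valid estimate for $q=r=2$, we may assume $3<r\le4$. Fix $0<\nu<1-3/r$. We construct a singular Stokes flow of degree $\nu$ from the classical Papkovich–Neuber representation.

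Let $\mathsf P_\kappa$ be the Legendre function. Then $h_\kappa=|x|^\kappa\mathsf P_\kappa(\cos\theta)$ is harmonic off the closed negative $x_3$-axis. The fields
$$w_1=\nabla h_{\nu+1},\qquad w_2=x_3\nabla h_\nu-h_\nu e_3$$
solve the stationary Stokes system with pressures $0$ and $2\partial_3h_\nu$. They are axisymmetric without swirl and homogeneous of degree $\nu$. Let $J=\det(w_1,w_2)$, computed in the cylindrical components $(\varrho,x_3)$.

The number $\mathsf P_\kappa(0)$ has the sign of $\cos(\pi\kappa/2)$. At $(\varrho,x_3)=(1,0)$ we therefore have
$$J=-(\nu+1)\mathsf P_{\nu+1}(0)\mathsf P_\nu(0)>0 .$$

Near $z=-1$,
$$\mathsf P_\kappa(z)=\pi^{-1}\sin(\pi\kappa)\,a_1(z)\log(1+z)+a_2(z),$$
with $a_1,a_2$ analytic and $a_1(-1)=1$. Put $c=2\pi^{-1}\sin\pi\nu$. At $x_3=-1$, as $\varrho\to0$,
$$w_1\sim c\big(-\varrho^{-1},(\nu+1)\log\varrho\big),\qquad w_2\sim c\big(-\varrho^{-1},(\nu-1)\log\varrho\big).$$
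So $J\sim2c^2\varrho^{-1}\log\varrho<0$.

Thus $J$ vanishes at some angle $\theta_0\in(\pi/2,\pi)$. By homogeneity and symmetry, a nontrivial combination $w$ of $w_1$ and $w_2$ vanishes on the boundary of $\Gamma=\{\theta<\theta_0\}$. It is not identically zero in $\Gamma$, because $J\ne0$ at $\theta=\pi/2$. Let $\pi_w$ be its pressure.

Take a radial $\chi_2\in C_c^\infty(B_2)$ equal to $1$ near $\overline B_1$. Using Bogovskii's operator on $\Gamma\cap\{1<|x|<2\}$, put
$$u=\chi_2w-\mathbb B(\nabla\chi_2\cdot w).$$
The function $\nabla\chi_2\cdot w$ has mean zero and lies in $H^1_0$ of that set, so the correction lies in $H^2_0$. Thus $u\in H^1_0(\Gamma)$ is solenoidal and $-\Delta u+\nabla(\chi_2\pi_w)\in L^2(\Gamma)$. This means $u\in\operatorname{dom}A_\Gamma$.

However, $u=w$ near $0$ and $(\nu-1)r<-3$, so $\nabla u\notin L^r$. Since $\gamma(2,r)+\frac12<1$, Lemma 6.1 proves (c). ∎
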